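\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Averaging principle for slow-fast systems of stochastic PDEs with Borel coefficients: sharp conditions on the noise}
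\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slow-fast systems of stochastic evolution equations with additive noise, whose drifts may be nonlocal, unbounded and merely Borel. Let $-\al_k$ and $\la_k^2$ be the eigenvalues of the linear part and of the noise covariance. We prove that the averaging principle allows an arbitrary Borel dependence on a given set of modes if and only if $\la_k^2\al_k$ is bounded away from zero on that set. The only integrability required of the drifts is uniform integrability along the solutions. For the empty set of modes we obtain the theorem of Cerrai and Zhu without three of its assumptions. We also prove that the whole family of slow motions converges to the averaged motion for all bounded Borel drifts, with no dissipativity condition, if and only if the numbers $\la_k^2\al_k$ are positive and tend to infinity.
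\end{abstract}

\section{Introduction}

In this paper we determine how much noise is needed for the averaging principle to hold in infinite dimension when the drifts have no continuity. We deal with the system
\begin{equation}\label{sys}
\begin{cases}
du_\e(t)=\left[A_1u_\e(t)+F_1(t,u_\e(t),v_\e(t))\right]dt+Q_1\,dW^1_t, & u_\e(0)=u_0,\\[6pt]
dv_\e(t)=\dfrac1\e\left[A_2v_\e(t)+F_2(t,u_\e(t),v_\e(t))\right]dt+\dfrac1{\sqrt\e}\,Q_2\,dW^2_t, & v_\e(0)=v_0,
\end{cases}
\end{equation}
in a separable Hilbert space $H$, where $W^1$ and $W^2$ are independent cylindrical Wiener processes. The operators $A_i$ and $Q_i$ are diagonal in a common basis, with eigenvalues $-\al_{i,k}$ and $\la_{i,k}$.

Averaging for systems of this type was established in \cite{CF,C09} for Lipschitz coefficients, and in \cite{C11} for regular polynomial reaction terms. H\"older coefficients are treated in \cite{SXX,RXY}. In finite dimension, the study of irregular drifts goes back at least to \cite{Ver}. The closest work to ours is that of Cerrai and Zhu \cite{CZ}, where no uniqueness is available. They assume that $F_2$ is Lipschitz and that the fast equation is strictly dissipative. They also assume that $\|F_1\|^2\le V$, and that $F_1$ is within $\theta V$ of a bounded, strong-weak continuous map for every $\theta\in(0,1)$, where $V$ is a convex function with bounded mean along the solutions. Their conclusion is that every limit point of the laws of $u_\e$ solves the averaged equation, under three further conditions:
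\begin{enumerate}
\item[(a)] $u_0\in D((-A_1)^\beta)$ for some $\beta>0$;
\item[(b)] the average $\bar V(x)$ of $V(x,\cdot)$ against the invariant measure of the fast motion is finite whenever $V(x,\cdot)\not\equiv\infty$;
\item[(c)] $\sup_\e\int_0^T\E\,\bar V(u_\e(t))\,dt<\infty$.
\end{enumerate}
In that framework $F_1$ is still strong-weak continuous on each set $\{V\le R\}$, so that it cannot jump there.

We will show that (a), (b) and (c) can be dropped, and that square integrability of the drift can be replaced by uniform integrability. Our main purpose, however, is to remove the continuity of $F_1$ and $F_2$. Whether this is possible is decided by the numbers
\begin{equation}\label{kappa}
\ka_{i,k}:=\la_{i,k}^2\,\al_{i,k},\qquad i=1,2,\quad k\in\N.
\end{equation}
There are three regimes.
\begin{enumerate}
\item If the $\ka_{i,k}$ are positive and tend to infinity, then for all bounded Borel $F_1$ and $F_2$ the frozen fast equation has exactly one stationary measure, and $u_\e$ converges in law to the unique solution of the averaged equation.
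\item If $\inf\ka_{i,k}>0$, then for all Borel drifts that are uniformly integrable along the solutions, every limit point solves the averaged equation (in a relaxed form, if there are several stationary measures). If the $\ka_{i,k}$ do not tend to infinity, the laws of $u_\e$ need not converge, even for bounded drifts. When the obstruction lies in the slow noise, this happens for a system that is well posed for every $\e$.
\item If $\inf\ka_{i,k}=0$, there are bounded Borel drifts for which both \eqref{sys} and the averaged equation are well posed, but no limit point solves the averaged equation.
\end{enumerate}
For $Q_i=(-A_i)^{-\theta}$ these regimes are $\theta<1/2$, $\theta=1/2$ and $\theta>1/2$. In fact, we prove the dichotomy between $\inf\ka_{i,k}>0$ and $\inf\ka_{i,k}=0$ for an arbitrary set of modes, with continuity required only in the remaining ones. The setting of \cite{CZ} corresponds to the empty set.

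Instead of a time discretization we use occupation measures, following Kurtz \cite{Kurtz} (see \cite{HSS} for stochastic PDEs). To pass to the limit in discontinuous coefficients we need a Krylov-type estimate that is uniform in $\e$. We obtain it by combining the time-shifted Girsanov method of \cite{MS,MRS} with the Calder\'on--Zygmund theorem; the numbers $\ka_{i,k}$ are the ones that make this estimate invariant under a change of time scale. A related absolute continuity theorem for stationary equations with integrable drift is in \cite{BSS}. The first regime also requires uniqueness in law for a single equation. For bounded Borel drifts and $Q$ comparable to $(-A)^{-\theta}$, $\theta<1/2$, this is proved in \cite{BOS}; for critical equations with H\"older or continuous drift see \cite{Pri,Thr}. We include a proof under the condition we need. It follows the scheme of Stroock and Varadhan \cite{SV} and, like \cite{Thr}, it rests on an $L^2$ estimate relative to the laws of an Ornstein--Uhlenbeck process.

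\medskip

The paper is organized as follows. Section \ref{s2} contains the assumptions. In Section \ref{s3} we define the averaged coefficient and state the results. In Section \ref{s4} we prove tightness and the Krylov-type estimate, and in Section \ref{s5} we identify the limit points. Section \ref{s6} deals with uniqueness, and Section \ref{s7} with the counterexamples. Section \ref{s8} gives an application to reaction-diffusion systems in dimension $d\le3$, with Borel reaction terms of polynomial growth. Martingale solutions are constructed in Appendix \ref{sA}.

\section{Notations and assumptions}\label{s2}

Let $H$ be an infinite-dimensional separable Hilbert space, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. We use the same symbols in $\HH:=H\times H$. We fix $T>0$ and $(u_0,v_0)\in\HH$, and we write $F:=(F_1,F_2)$ and $X_\e:=(u_\e,v_\e)$. The law of a random variable $\xi$ is denoted by $\LL(\xi)$.

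\begin{Hypothesis}\label{h1}
For $i=1,2$ there is an orthonormal basis $\{e_{i,k}\}_{k\in\N}$ of $H$ such that $A_ie_{i,k}=-\al_{i,k}e_{i,k}$ and $Q_ie_{i,k}=\la_{i,k}e_{i,k}$. The $\al_{i,k}$ are positive and increase to infinity, and the $\la_{i,k}$ are bounded and non-negative. For some $\delta\in(0,1/2]$,
\[\sum_{k}\la_{i,k}^2\,\al_{i,k}^{2\delta-1}<\infty,\qquad i=1,2.\]
\end{Hypothesis}

This is the linear setting of \cite{CZ}, where the divergence of $\al_{i,k}$ enters through the compactness of the embeddings. We denote by $S_i(t)$ the semigroup generated by $A_i$, and we set
\[W_{A_1}(t):=\int_0^tS_1(t-s)Q_1\,dW^1_s,\qquad W^\e_{A_2}(t):=\frac1{\sqrt\e}\int_0^tS_2((t-s)/\e)Q_2\,dW^2_s.\]
These processes have continuous paths in $H$, see \cite[Chapter 5]{DZ}.

Next, we fix a set of modes $J\subseteq\{1,2\}\times\N$. Let $\HH_J$ be the closed span of the vectors $(e_{1,k},0)$ with $(1,k)\in J$ and $(0,e_{2,k})$ with $(2,k)\in J$, and let $\Pi_J$ be the orthogonal projection onto it. We define
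\[\ka_J:=\inf_{(i,k)\in J}\ka_{i,k},\qquad \ka_\emptyset:=+\infty.\]

\begin{Hypothesis}\label{h2}
The mapping $F:[0,T]\times\HH\to\HH$ is Borel. There is a lower semicontinuous function $V:\HH\to[0,\infty]$ such that, for all $t\in[0,T]$, $h\in\HH$, $a\in\HH_J$ and $R>0$, the restriction of $\langle F(t,\cdot),h\rangle$ to
\begin{equation}\label{fiber}
\{z\in\HH\,:\,V(z)\le R,\ \Pi_Jz=a\}
\end{equation}
is continuous.
\end{Hypothesis}

A martingale solution of \eqref{sys} consists of a stochastic basis, a cylindrical Wiener process $(W^1,W^2)$ and a continuous adapted process $X_\e$, such that $\int_0^T\|F(t,X_\e(t))\|\,dt<\infty$ a.s.\ and \eqref{sys} holds in the mild sense. Equivalently, it holds coordinate by coordinate. The basis may depend on $\e$, but we always write $\PP$ and $\E$.

\begin{Hypothesis}\label{h3}
For every $\e\in(0,1)$ we are given a martingale solution $X_\e$ of \eqref{sys}, and
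\[\lim_{R\to\infty}\,\sup_{\e\in(0,1)}\E\int_0^T\left(\|F(t,X_\e(t))\|\,\one_{\{\|F(t,X_\e(t))\|>R\}}+\one_{\{V(X_\e(t))>R\}}\right)dt=0.\]
\end{Hypothesis}

\begin{Remark}
When $J$ contains all the modes, the sets \eqref{fiber} have at most one point. Hypothesis \ref{h2} then holds for every Borel $F$, with $V=0$. In general the values of $F$ on $\{V=\infty\}$ play no role, so that a drift defined only on $\{V<\infty\}$ can be extended by zero.
\end{Remark}

When we deal with a single equation
\begin{equation}\label{single}
dY(t)=\left[AY(t)+G(t,Y(t))\right]dt+Q\,dW_t,
\end{equation}
$(A,Q)$ is a pair as in Hypothesis \ref{h1}, and we drop the index $i$. We then write $y_k=\langle y,e_k\rangle$ and $\beta_k=\langle W,e_k\rangle$, and $\Pi_N$ is the projection onto the first $N$ modes.

\section{Preliminaries and statement of the main results}\label{s3}

\subsection{The fast motion with frozen slow variable}

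A \emph{test function} is a function of the form $\varphi(y)=\phi(y_1,\dots,y_n)$, with $\phi\in C_c^\infty(\R^n)$. For a Borel mapping $G:H\to H$, we set
\[L^G\varphi(y):=\sum_{k\le n}\Big[\frac{\la_k^2}2\,\partial_k^2\varphi(y)+(G_k(y)-\al_ky_k)\,\partial_k\varphi(y)\Big].\]
A probability measure $\pi$ on $H$ is \emph{stationary for $G$} if $\int\|G\|\,d\pi<\infty$ and $\int L^G\varphi\,d\pi=0$ for all test functions. It is enough to check this on a fixed countable family of test functions.

We denote by $\II(t,x)$ the set of measures that are stationary for $F_2(t,x,\cdot)$, relative to $(A_2,Q_2)$, and concentrated on $\{V(x,\cdot)<\infty\}$. Suppose that $F_2(t,x,\cdot)$ has a Lipschitz constant smaller than $\al_{2,1}$. Then the frozen equation has a unique invariant measure (see \cite{CF,CZ}), and by Lemma \ref{super} below this is the only possible element of $\II(t,x)$.

\subsection{The averaged coefficient}

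Suppose that each $\II(t,x)$ has at most one element, denoted by $\mu^{t,x}$. Let $D(\bar F_1)$ be the set of all $(t,x)$ such that $\mu^{t,x}$ exists and integrates $\|F_1(t,x,\cdot)\|$. We define
\[\bar F_1(t,x):=\int_HF_1(t,x,y)\,\mu^{t,x}(dy),\qquad (t,x)\in D(\bar F_1),\]
and $\bar F_1:=0$ elsewhere. The set $\{(t,x,\pi):\pi\in\II(t,x)\}$ is Borel and projects injectively onto $(t,x)$. By the Lusin--Souslin theorem \cite[Section 15.A]{Kec}, $D(\bar F_1)$ and $\bar F_1$ are Borel. The averaged equation is
\begin{equation}\label{avg}
d\bar u(t)=\left[A_1\bar u(t)+\bar F_1(t,\bar u(t))\right]dt+Q_1\,d\bar W_t,\qquad \bar u(0)=u_0.
\end{equation}

\subsection{The main theorems}

\begin{Theorem}\label{main}
Assume Hypotheses \ref{h1}, \ref{h2} and \ref{h3}, and let $\ka_J>0$. Then $\{\LL(u_\e)\}_{\e\in(0,1)}$ is tight in $C([0,T];H)$.

Let $\mu_{\rm slow}$ be a weak limit point as $\e\to0$. There is a stochastic basis carrying a cylindrical Wiener process $\bar W$, an adapted process $\bar u$ with law $\mu_{\rm slow}$, and a jointly measurable family of random probability measures $\pi_t$, such that $\pi_t\in\II(t,\bar u(t))$ for a.e.\ $(t,\omega)$,
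\[\E\int_0^T\!\!\int_H\|F_1(t,\bar u(t),y)\|\,\pi_t(dy)\,dt<\infty,\]
and
\begin{equation}\label{relax}
\bar u(t)=S_1(t)u_0+\int_0^tS_1(t-s)\int_HF_1(s,\bar u(s),y)\,\pi_s(dy)\,ds+\int_0^tS_1(t-s)Q_1\,d\bar W_s.
\end{equation}
In particular, if each $\II(t,x)$ has at most one element, then $(t,\bar u(t))\in D(\bar F_1)$ for a.e.\ $(t,\omega)$, and $\bar u$ is a martingale solution of \eqref{avg}.
\end{Theorem}

The case $J=\emptyset$ requires no non-degeneracy of the noise. It gives the main theorem of \cite{CZ} without conditions (a), (b), (c), and without the convexity of $V$.

\begin{Corollary}\label{cor}
Assume Hypothesis \ref{h1} and the following conditions.
\begin{enumerate}
\item $F_1$ is Borel and $V:\HH\to[1,\infty]$ is lower semicontinuous. For $\theta\in(0,1)$ there are mappings $F_1^\theta$, with $\langle F_1^\theta(t,\cdot),h\rangle$ continuous for all $t$ and $h$, such that $\|F_1\|^2\le V$ and $\|F_1-F_1^\theta\|\le\theta V$ on $\{V<\infty\}$.
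\item $F_2:\HH\to H$ is Lipschitz, and its Lipschitz constant $L_2$ in $y$ is smaller than $\al_{2,1}$. We denote by $\mu^x$ the invariant measure of the frozen equation.
\item The martingale solutions $X_\e$ satisfy $\sup_\e\E\int_0^TV(X_\e(t))\,dt<\infty$.
\end{enumerate}
Then $\{\LL(u_\e)\}$ is tight, and every limit point as $\e\to0$ is the law of a martingale solution $\bar u\in L^2(\Omega;C([0,T];H))$ of \eqref{avg}, with $\mu^{t,x}=\mu^x$. Moreover, $\bar V(x):=\int V(x,y)\,\mu^x(dy)$ satisfies $\E\int_0^T\bar V(\bar u(t))\,dt<\infty$.
\end{Corollary}

With slightly more noise, no ergodic assumption and no subsequence are needed.

\begin{Theorem}\label{conv}
Assume Hypothesis \ref{h1}, with $\ka_{i,k}>0$ for all $(i,k)$ and $\lim_k\ka_{i,k}=\infty$ for $i=1,2$. Let $F$ be Borel and let Hypothesis \ref{h3} hold with $V=0$. If each $F_2(t,x,\cdot)$ is bounded on bounded sets, then each $\II(t,x)$ has at most one element. If in addition $\bar F_1$ is bounded on bounded sets, then \eqref{avg} has a martingale solution $\bar u$, which is unique in law, and
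\[\lim_{\e\to0}\LL(u_\e)=\LL(\bar u)\quad\text{weakly in }C([0,T];H).\]
If $F$ is bounded and Borel, all the conditions on $F$ hold, \eqref{sys} has a martingale solution, and each $\II(t,x)$ has exactly one element.
\end{Theorem}

The conditions on the noise in both theorems are necessary, for all operators satisfying Hypothesis \ref{h1}.

\begin{Theorem}\label{sharp}
Assume Hypothesis \ref{h1}.
\begin{enumerate}
\item Let $\ka_J=0$. There are initial data and a bounded autonomous $F$, satisfying Hypothesis \ref{h2} with $V=0$, with the following properties. Each $\II(t,x)$ has exactly one element, both \eqref{sys} and \eqref{avg} have unique solutions, and no limit point of $\LL(u_\e)$ is the law of the solution of \eqref{avg}.
\item Let $\inf_{i,k}\ka_{i,k}>0$ and $\liminf_k\ka_{1,k}<\infty$. There is a bounded autonomous Borel $F_1$ such that, with $F_2=0$ and $u_0=v_0=0$, system \eqref{sys} has a martingale solution, unique in law, for every $\e$, but $\LL(u_\e)$ does not converge as $\e\to0$.
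\item Let $\inf_{i,k}\ka_{i,k}>0$ and $\liminf_k\ka_{2,k}<\infty$. There are a bounded autonomous Borel $F$ and martingale solutions of \eqref{sys}, with $u_0=v_0=0$, such that $\LL(u_\e)$ does not converge as $\e\to0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
When the degeneracy in part 1 is in the slow modes, the example has $F_2=0$. When it is in the fast modes, $F_2$ is continuous, and we do not claim that it can be taken Lipschitz. In part 3, unlike part 2, the slow-fast system itself has several solutions.
\end{Remark}

\section{Tightness and absolute continuity}\label{s4}

We set $E:=[0,T]\times\HH$, and we introduce the occupation measures and their means,
\[\Gamma_\e(g):=\int_0^Tg(t,X_\e(t))\,dt,\qquad \nu_\e(g):=\E\,\Gamma_\e(g).\]
In this section and in the next one, the assumptions of Theorem \ref{main} are in force. Notice that Hypothesis \ref{h3} implies $\sup_\e\nu_\e(\|F\|)<\infty$.

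\subsection{Proof of the tightness}

\begin{Lemma}\label{tight}
The family $\{\LL(u_\e)\}$ is tight in $C([0,T];H)$, the family $\{\nu_\e\}$ is tight in $E$, and $\{\LL(\Gamma_\e)\}$ is tight for the weak topology of measures on $E$.
\end{Lemma}

\begin{proof}
Let $\Psi f(t):=\int_0^tS_1(t-s)f(s)\,ds$. The image under $\Psi$ of $\{\sup_t\|f(t)\|\le R\}$ is bounded in $C^{1/4}([0,T];D((-A_1)^{1/4}))$. Hence it lies in a compact set $K_R\subset C([0,T];H)$. Moreover, $\sup_t\|\Psi f(t)\|\le\int_0^T\|f\|\,ds$.

Let $f_\e(t):=F_1(t,X_\e(t))$ and $\eta>0$. By truncation and Hypothesis \ref{h3}, there are $R_j$ such that $\E\,{\rm dist}(\Psi f_\e,K_{R_j})\le\eta\,4^{-j}$ for all $\e$ and $j\ge1$. The set $\bigcap_j\{{\rm dist}(\cdot,K_{R_j})\le2^{-j}\}$ is compact, and it contains $\Psi f_\e$ with probability at least $1-\eta$. Since the law of $S_1(\cdot)u_0+W_{A_1}$ does not depend on $\e$, the first statement follows.

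As for the fast motion, $S_2(t/\e)v_0$ stays in a fixed compact set, and
\[\E\|(-A_2)^\delta W^\e_{A_2}(t)\|^2\le\sum_k\la_{2,k}^2\al_{2,k}^{2\delta-1}.\]
By Young's inequality,
\[\E\int_0^T\Big\|\frac1\e\int_0^t(-A_2)^\delta S_2((t-s)/\e)F_2(s,X_\e(s))\,ds\Big\|\,dt\le\nu_\e(\|F_2\|)\int_0^\infty\|(-A_2)^\delta S_2(r)\|\,dr,\]
and the last integral is finite. As $D((-A_2)^\delta)$ is compactly embedded in $H$, the family $\{\nu_\e\}$ is tight. The tightness of the mean measures implies that of $\{\LL(\Gamma_\e)\}$.
\end{proof}

\subsection{An estimate of Krylov type}

We will use the following form of the Calder\'on--Zygmund theorem \cite{BCP}. Let $H_1,H_2$ be Hilbert spaces, and let $K$ be a Bochner integrable function on $\R$ with values in the bounded operators from $H_1$ to $H_2$. Suppose that the convolution with $K$ has norm at most $b$ on $L^2$, and that $\int_{|\tau|\ge2|r|}\|K(\tau-r)-K(\tau)\|\,d\tau\le b$ for all $r$. Then, for an absolute constant $c$,
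\begin{equation}\label{CZ}
\big|\{t:\|K*g(t)\|>R\}\big|\le\frac{c\,b}R\int_\R\|g(r)\|\,dr,\qquad R>0.
\end{equation}

\begin{Proposition}\label{krylov}
Let $I$ be countable and let $\al_j,\la_j>0$ for $j\in I$. On $\R^I$ define $\gamma:=\bigotimes_jN(0,\la_j^2/2\al_j)$ and $|x|_*^2:=\sum_jx_j^2/(\la_j^2\al_j)$. Suppose that
\[dY_j=(-\al_jY_j+f_j)\,dt+\la_j\,d\beta_j,\qquad Y(0)=x,\]
where the $\beta_j$ are independent Brownian motions and $f$ is progressively measurable. Then, for every Borel set $B\subset[0,T]\times\R^I$ and every $R>0$,
\[\int_0^T\PP((t,Y(t))\in B)\,dt\le\frac cR\Big(|x|_*+\int|\zeta|_*\,\gamma(d\zeta)+\E\int_0^T|f(t)|_*\,dt\Big)+e^{R^2/2}\sqrt{T\,(dt\otimes\gamma)(B)},\]
where $c$ is an absolute constant.
\end{Proposition}

\begin{proof}
We may assume that the right-hand side is finite. After enlarging the probability space, we have an $\mathcal F_0$-measurable variable $\zeta$ with law $\gamma$. Fix $\phi\in C_c^\infty(1/4,1/2)$ with integral one, and set
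\[k_\al(\tau,\si):=\sqrt\al\,\tau^{-1}\phi(\si/\tau)\,e^{-\al(\tau-\si)},\qquad\tau,\si>0,\]
with $k_\al:=0$ for $\tau\le0$. Then $\int_0^\tau e^{-\al\si}k_\al(\tau,\si)\,d\si=\sqrt\al\,e^{-\al\tau}$. Let $g_j:=f_j/(\la_j\sqrt{\al_j})$. For fixed $t\in(0,T]$, define the adapted process
\begin{equation}\label{control}
h^t_j(s):=\frac{e^{-\al_js}(x_j-\zeta_j)}{t\,\la_j}+\int_0^sk_{\al_j}(t-r,t-s)\,g_j(r)\,dr,\qquad s\in[0,t).
\end{equation}
By Fubini's theorem,
\begin{equation}\label{shift}
Y_j(t)=e^{-\al_jt}\zeta_j+\la_j\int_0^te^{-\al_j(t-s)}\left(d\beta_j(s)+h^t_j(s)\,ds\right).
\end{equation}

{\em Step 1.} We estimate $N(t):=\|h^t\|_{L^2(0,t;\ell^2)}$. The first term in \eqref{control} contributes at most $|x-\zeta|_*/t$. Since $\tau-\si\ge\tau/2$ on the support of $k_\al$, we have
\[\|k_\al(\tau,\cdot)\|_{L^2}\le c\,\sqrt{\al/\tau}\,e^{-\al\tau/2},\qquad \|\partial_\tau k_\al(\tau,\cdot)\|_{L^2}\le c\,\sqrt\al\,\tau^{-3/2}(1+\al\tau)e^{-\al\tau/2}\le c\,\tau^{-2}.\]
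For a finite set of indices, consider the operator $K(\tau):\ell^2\to L^2(0,\infty;\ell^2)$ given by $(K(\tau)a)_j:=k_{\al_j}(\tau,\cdot)\,a_j$. With $\si=t-s$, the second term in \eqref{control} is $K*g(t)$.

The integral of $\sqrt{\al/\tau}\,e^{-\al\tau/2}$ over $(0,\infty)$ does not depend on $\al$. Hence Young's inequality, applied to each coordinate, bounds the convolution on $L^2$ by an absolute constant. Moreover $\|K'(\tau)\|\le c\,\tau^{-2}$, which gives the second condition required for \eqref{CZ}. We apply \eqref{CZ} pathwise and let the set of indices increase to $I$. This yields
\begin{equation}\label{weak11}
\int_0^T\PP(N(t)>R)\,dt\le\frac cR\,\E\Big(|x-\zeta|_*+\int_0^T|f(r)|_*\,dr\Big).
\end{equation}

{\em Step 2.} Fix $t$, and let $\tilde h$ be equal to $h^t$ until $\int_0^s|h^t|^2dr$ reaches $R^2$, and zero afterwards. Let $\tilde Y$ be the right-hand side of \eqref{shift} with $\tilde h$ in place of $h^t$. Then $\tilde Y=Y(t)$ on $\{N(t)\le R\}$. Set
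\[\mathcal E:=\exp\Big(-\int_0^t\langle\tilde h,d\beta\rangle-\frac12\int_0^t|\tilde h|^2ds\Big).\]
By Girsanov's theorem, $\tilde Y$ has law $\gamma$ under $\mathcal E\,\PP$. Moreover $\E\,\mathcal E^{-1}\le e^{R^2}$. If $B_t$ is the section of $B$, the Cauchy--Schwarz inequality gives $\PP(\tilde Y\in B_t)\le e^{R^2/2}\gamma(B_t)^{1/2}$. We conclude by integrating in $t$ and adding \eqref{weak11}.
\end{proof}

Let $\gamma_J$ be the centered Gaussian measure on $\HH_J$ with independent coordinates of variance $\la_{i,k}^2/2\al_{i,k}$, and let $m:=dt\otimes\gamma_J$.

\begin{Lemma}\label{uac}
There is $c>0$ such that, for all $\e\in(0,1)$, $R>0$ and all Borel sets $B\subset[0,T]\times\HH_J$,
\[\nu_\e\{(t,z):(t,\Pi_Jz)\in B\}\le c/R+e^{R^2/2}\sqrt{T\,m(B)}.\]
\end{Lemma}

\begin{proof}
We apply Proposition \ref{krylov} to $\Pi_JX_\e$. In the fast modes the triple $(\al_j,\la_j,f_j)$ is $(\al_{2,k}/\e,\ \la_{2,k}/\sqrt\e,\ \langle F_2,e_{2,k}\rangle/\e)$. Thus $\e$ cancels both in $\la_j^2/\al_j$ and in $f_j/(\la_j\sqrt{\al_j})$. It follows that $\gamma=\gamma_J$ and $|f|_*\le\ka_J^{-1/2}\|F\|$. Since $\e<1$, we also have $|z|_*\le\ka_J^{-1/2}\|z\|$ on $\HH_J$.
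\end{proof}

\section{The averaging limit}\label{s5}

\subsection{Some preliminary results}

Let $\GG$ be the class of Borel functions $g:E\to\R$ such that, for each $t$, the restriction of $g(t,\cdot)$ to each set \eqref{fiber} is continuous. It contains the coordinates of $F$, the continuous functions and the Borel functions of $t$. A continuous function of finitely many elements of $\GG$ is again in $\GG$. The next lemma is a version of the Scorza-Dragoni theorem.

\begin{Lemma}\label{lusin}
For every $g\in\GG$ and $\eta>0$, there is a compact set $K\subset E$ such that $g|_K$ is continuous and $\sup_\e\nu_\e(E\setminus K)\le\eta$.
\end{Lemma}

\begin{proof}
Replacing $g$ by $\arctan g$, we may assume that $g$ is bounded. By Lemma \ref{tight} and Hypothesis \ref{h3}, there are $R>0$ and a compact set $C\subset\{V\le R\}$ with $\sup_\e\nu_\e(z\notin C)\le\eta/2$. For $(t,a)\in[0,T]\times\HH_J$, the set
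\[C_{t,a}:=\{(z,g(t,z)):z\in C,\ \Pi_Jz=a\}\subset\HH\times\R\]
is compact. Let $\{U_n\}$ be a countable base of $\HH\times\R$. The sets $B_n:=\{(t,a):C_{t,a}\cap U_n\ne\emptyset\}$ are continuous images of Borel sets, so they are $m$-measurable \cite[Theorem 21.10]{Kec}. By Lusin's theorem, there is a compact set $B$ on which all the functions $\one_{B_n}$ are continuous, and whose complement has arbitrarily small $m$-measure. By Lemma \ref{uac}, we can choose it in such a way that the compact set
\[K:=\{(t,z):z\in C,\ (t,\Pi_Jz)\in B\}\]
satisfies $\sup_\e\nu_\e(E\setminus K)\le\eta$.

Suppose that $(t_j,z_j)\to(t,z)$ in $K$ and $g(t_j,z_j)\to r$. If $(z,r)\in U_n$, then $(t_j,\Pi_Jz_j)\in B_n$ for large $j$, and so $(t,\Pi_Jz)\in B_n$. Hence $(z,r)$ belongs to the closed set $C_{t,\Pi_Jz}$, that is, $r=g(t,z)$. As $g$ is bounded, $g|_K$ is continuous.
\end{proof}

\begin{Lemma}\label{pass}
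Let $\Gamma_n$ have the law of $\Gamma_{\e_n}$, and suppose that $\Gamma_n\to\Gamma$ weakly, almost surely. Let $\nu:=\E\,\Gamma$. If $g\in\GG$ and $\sup_n\nu_{\e_n}((|g|-R)^+)\to0$ as $R\to\infty$, then $g\in L^1(\nu)$ and
\[\lim_{n\to\infty}\E\,|\Gamma_n(g)-\Gamma(g)|=0.\]
\end{Lemma}

\begin{proof}
All the measures have mass $T$, so $\nu_{\e_n}\to\nu$ weakly. Assume first that $|g|\le R$. Take $K$ as in Lemma \ref{lusin}. Since $E\setminus K$ is open, we also have $\nu(E\setminus K)\le\eta$. Let $\tilde g$ be a continuous extension of $g|_K$ with $|\tilde g|\le R$. Then
\[\E|\Gamma_n(g)-\Gamma(g)|\le\E|\Gamma_n(\tilde g)-\Gamma(\tilde g)|+4R\eta,\]
and the claim follows. In the general case, we apply this to $(|g|-R)^+\wedge R'$ and let $R'\to\infty$. We get $\nu((|g|-R)^+)\le\sup_n\nu_{\e_n}((|g|-R)^+)$, and we conclude by truncating $g$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

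Let $\beta^\e:=(\langle W^1,e_{1,k}\rangle)_{k\in\N}$, with paths in $C([0,T];\R^\N)$, and suppose that $\LL(u_{\e_n})\to\mu_{\rm slow}$ with $\e_n\to0$. We use Lemma \ref{tight} and Skorokhod's theorem. Along a subsequence, there are copies $(u_n,\Gamma_n,\beta^n)$ of $(u_{\e_n},\Gamma_{\e_n},\beta^{\e_n})$ that converge a.s.\ to some $(\bar u,\Gamma,\bar\beta)$. Independence is preserved in the limit, so $\bar W:=\sum_k\bar\beta_ke_{1,k}$ is a cylindrical Wiener process for the filtration generated by $(\bar u,\bar\beta)$.

The $(t,x)$-marginal of $\Gamma$ is $dt\,\delta_{\bar u(t)}(dx)$. By disintegrating $\PP(d\omega)\,\Gamma(\omega,\cdot)$ with respect to $(\omega,t)$, we obtain a measurable kernel $\pi_t$ such that
\[\Gamma(dt,dx,dy)=dt\,\delta_{\bar u(t)}(dx)\,\pi_t(dy).\]
The sets $\{V>R\}$ are open, so Hypothesis \ref{h3} gives $\nu(V=\infty)=0$. Lemma \ref{pass}, applied to the norms of the finite-dimensional projections of $F$, gives $\nu(\|F\|)\le\sup_\e\nu_\e(\|F\|)<\infty$.

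For a test function $\varphi$, let $g_\varphi(t,x,y):=L^{F_2(t,x,\cdot)}\varphi(y)$. Then $g_\varphi\in\GG$ and $|g_\varphi|\le c\,(1+\|F\|)$. By It\^o's formula,
\[\Gamma_\e(\one_{[0,t]}\,g_\varphi)=\e\left[\varphi(v_\e(t))-\varphi(v_0)\right]-\sqrt\e\int_0^t\langle D\varphi(v_\e(s)),Q_2\,dW^2_s\rangle,\]
and the right-hand side tends to zero in $L^2(\Omega)$. By Lemma \ref{pass}, $\Gamma(\one_{[0,t]}\,g_\varphi)=0$ a.s. We let $t$ range over the rationals and $\varphi$ over a countable determining family. It follows that $\pi_t\in\II(t,\bar u(t))$ for a.e.\ $(t,\omega)$.

Finally, for every $k$ and $t$ we have
\[\langle u_n(t)-u_0,e_{1,k}\rangle=-\al_{1,k}\int_0^t\langle u_n(s),e_{1,k}\rangle\,ds+\Gamma_n\big(\one_{[0,t]}\langle F_1,e_{1,k}\rangle\big)+\la_{1,k}\,\beta^n_k(t).\]
By Lemma \ref{pass}, the same identity holds for $(\bar u,\Gamma,\bar\beta)$. Since $\Gamma(\|F_1\|)<\infty$ a.s., this is equivalent to \eqref{relax}. If each $\II(t,x)$ has at most one element, then $\pi_t=\mu^{t,\bar u(t)}$ a.e., and we get \eqref{avg}. \qed

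\section{Uniqueness of the limit}\label{s6}

\subsection{Stationary measures}

\begin{Lemma}\label{super}
If $\pi$ is stationary for a Borel mapping $G:H\to H$, then \eqref{single} has a martingale solution on $[0,1]$ with $\LL(Y(t))=\pi$ for all $t$.
\end{Lemma}

\begin{proof}
We use the superposition principle of \cite{BRS}, in the following special case. Let $\pi'$ be a probability solution of a stationary Fokker--Planck equation in $\R^N$, with constant diffusion matrix and with a drift $b$ that is locally $\pi'$-integrable and satisfies $\int|\langle b,y\rangle|(1+|y|)^{-2}d\pi'<\infty$. Then the associated martingale problem has a solution whose marginals are all equal to $\pi'$.

Let $G^N$ be the conditional expectation of $\Pi_NG$ given $\Pi_Ny$, under $\pi$. The projection of $\pi$ solves the equation with drift $A\Pi_Ny+G^N$. We thus obtain weak solutions of
\[dY^N=\left[AY^N+G^N(Y^N)\right]dt+\Pi_NQ\,dW\]
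whose marginals are the projection of $\pi$. Since $G^N\to G$ in $L^1(\pi;H)$, the drifts $G^N(Y^N)$ are uniformly integrable. As in Lemma \ref{tight}, $\{Y^N\}$ is tight. By Skorokhod's theorem we may assume that $Y^N$ and its driving noise converge a.s. The limit $Y$ has marginals $\pi$.

If $g$ is a bounded continuous function of finitely many coordinates, then for large $N$
\[\E|G^N_k(Y^N(t))-g(Y^N(t))|\le\|G_k-g\|_{L^1(\pi)}=\E|G_k(Y(t))-g(Y(t))|.\]
Such functions are dense in $L^1(\pi)$. Hence $G^N_k(Y^N)\to G_k(Y)$ in $L^1(dt\otimes\PP)$, and we can pass to the limit in each coordinate of the equation.
\end{proof}

In particular, if $G$ is Lipschitz, every stationary measure is invariant for the transition semigroup of \eqref{single}.

\begin{proof}[Proof of Corollary \ref{cor}]
Take $J=\emptyset$. On $\{V\le R\}$, the function $\langle F_1(t,\cdot),h\rangle$ is a uniform limit of continuous functions, so Hypothesis \ref{h2} holds. The quantities $\nu_\e(\|F_1\|^2)$, and hence $\E\sup_t\|u_\e(t)\|^2$, are bounded. We have $\|F_2(x,y)\|\le c\,(1+\|x\|)+L_2\|y\|$, and Young's inequality gives, pathwise,
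\[\Big(1-\frac{L_2}{\al_{2,1}}\Big)\|v_\e\|_{L^2(0,T;H)}\le c\left(1+\|v_0\|+\|u_\e\|_{L^2(0,T;H)}+\|W^\e_{A_2}\|_{L^2(0,T;H)}\right).\]
Thus $\nu_\e(\|F_2\|^2)$ is bounded too, and Hypothesis \ref{h3} holds. Theorem \ref{main} applies, and $\pi_t=\mu^{\bar u(t)}$ by Lemma \ref{super}. By lower semicontinuity,
\[\E\int_0^T\bar V(\bar u(t))\,dt=\nu(V)\le\sup_\e\nu_\e(V)<\infty.\]
Since $\|\bar F_1\|^2\le\bar V$, we get $\bar u\in L^2(\Omega;C([0,T];H))$.
\end{proof}

\subsection{Uniqueness for a single equation}

In this subsection we assume that $\ka_k>0$ for all $k$ and that $\ka_k\to\infty$. Then
\[\vartheta(\tau):=\sup_k\,2\la_k^{-2}\min(\tau,\al_k^{-1})\longrightarrow0,\qquad\text{as }\tau\to0.\]
We denote by $\gamma^y_t$ the law at time $t$ of the Ornstein--Uhlenbeck process started at $y$. Its coordinates are independent, with mean $e^{-\al_kt}y_k$ and variance $\si_k^2(t):=\la_k^2(1-e^{-2\al_kt})/2\al_k$.

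\begin{Lemma}\label{L2}
Let $G$ be Borel with $\|G\|\le M$, and let $M^2\vartheta(\tau)\le1/17$. If $Y$ is a martingale solution of \eqref{single} with $Y(0)=y$, then $\LL(Y(t))=\rho(t)\,\gamma^y_t$ for a.e.\ $t\le\tau$, and
\begin{equation}\label{l2bound}
\int_0^\tau\|\rho(t)-1\|^2_{L^2(\gamma^y_t)}\,dt\le\frac\tau{16}.
\end{equation}
Moreover, all such solutions have the same marginals on $[0,\tau]$.
\end{Lemma}

\begin{proof}
The process $\eta_k(t):=(Y_k(t)-e^{-\al_kt}y_k)/\si_k(t)$ satisfies, for $t>0$,
\[d\eta_k=\left(-b_k\eta_k+G_k/\si_k\right)dt+\sqrt{2b_k}\,d\beta_k,\qquad b_k(t):=\frac{\la_k^2}{2\si_k^2(t)}\ge\al_k.\]
For a finitely supported multi-index $n$, let $h_n$ be the corresponding product of normalized Hermite polynomials. We set $\rho_n(t):=\E\,h_n(\eta(t))$ and $j_{k,n}(t):=\E[G_k(t,Y(t))\,h_n(\eta(t))]$. By It\^o's formula,
\begin{equation}\label{ode}
\rho_n'=-B_n\rho_n+\sum_{k:\,n_k\ge1}\frac{\sqrt{n_k}}{\si_k}\,j_{k,n-1_k},\qquad B_n:=\sum_kn_kb_k,
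\end{equation}
where $1_k$ is the $k$-th unit multi-index. Let $n\ne0$. Since $\eta_k(t)$ differs by $O(\sqrt t)$ from a standard Gaussian variable, and these variables are independent, we have $\rho_n(0+)=0$.

Let $l$ minimize $\la_k$ among the indices with $n_k\ge1$, and let $J_n^2:=\sum_{k:\,n_k\ge1}j_{k,n-1_k}^2$. Then $\sum_kn_k/\si_k^2\le2\la_l^{-2}B_n$ and $B_n\ge\al_l$. Therefore
\[(\rho_n^2)'\le-B_n\rho_n^2+2\la_l^{-2}J_n^2\le-\al_l\,\rho_n^2+2\la_l^{-2}J_n^2,\]
which implies
\begin{equation}\label{energy}
\int_0^\tau\rho_n^2\,dt\le\vartheta(\tau)\int_0^\tau J_n^2\,dt.
\end{equation}

By Girsanov's theorem, $\LL(\Pi_NY(t))$ has a density $\rho^N(t)$ with respect to the projection of $\gamma^y_t$, and its $L^2$ norm is bounded on $[0,\tau]$ for each fixed $N$. For $n$ supported in $\{1,\dots,N\}$, the $\rho_n$ are the Hermite coefficients of $\rho^N$, and the $j_{k,n}$ are those of $\E[G_k\,|\,\Pi_NY(t)=\cdot\,]\,\rho^N$. Summing \eqref{energy} over these $n\ne0$, we get
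\[\int_0^\tau\|\rho^N-1\|^2_{L^2}\,dt\le M^2\vartheta(\tau)\int_0^\tau\|\rho^N\|^2_{L^2}\,dt\le\frac1{17}\Big(\tau+\int_0^\tau\|\rho^N-1\|^2_{L^2}\,dt\Big).\]
Thus the left-hand side is at most $\tau/16$. For a.e.\ $t$, the martingale $\{\rho^N(t)\}_N$ is then bounded in $L^2(\gamma^y_t)$, and \eqref{l2bound} follows.

Let $w$ be the difference of the densities of two solutions. Its Hermite coefficients satisfy \eqref{ode}, where now the $j_{k,n}$ are the coefficients of $G_kw$. The same computation gives $\int_0^\tau\|w\|_{L^2}^2\,dt\le\frac1{17}\int_0^\tau\|w\|^2_{L^2}\,dt$, so that $w=0$. By the continuity of the paths, the marginals agree for all $t\le\tau$.
\end{proof}

\begin{Proposition}\label{unique}
Let $G$ be Borel and bounded on bounded sets. Then uniqueness in law holds for \eqref{single}. If $G$ does not depend on time, there is at most one stationary measure for $G$.
\end{Proposition}

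\begin{proof}
Let $G^R:=G\,\one_{\{\|y\|\le R\}}$. The equation with drift $G^R$ has martingale solutions, by Theorem \ref{exist}. In Lemma \ref{L2}, $\tau$ depends neither on the initial point nor on the initial time. By conditioning and iterating, the marginals are unique at all times, for every initial law. By the general theory of martingale problems \cite[Sections 4.4 and 4.6]{EK}, this equation is well posed and Markov. Moreover, a solution with drift $G$ has the same law as the one with drift $G^R$, up to the exit time from $\{\|y\|<R\}$. Letting $R\to\infty$, we obtain uniqueness in law.

Now let $G$ be autonomous. We denote by $Y^{R,y}$ the solution with drift $G^R$ started at $y$, and we define the sub-Markov kernel
\[P_t(y,B):=\lim_{R\to\infty}\PP\Big(Y^{R,y}(t)\in B,\ \sup_{s\le t}\|Y^{R,y}(s)\|<R\Big).\]
By Lemma \ref{super}, every stationary measure satisfies $\pi P_t=\pi$ for $t\le1$. Suppose that there are two different ones, with difference $\varsigma$. Then $\varsigma^\pm P_t\ge\varsigma^\pm$, and equality holds because $P_t$ does not increase the mass. After normalizing, we have two invariant probability measures $\pi_1,\pi_2$ and a Borel set $B$ with $\pi_1(B)=1$ and $\pi_2(B)=0$.

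We claim that $0$ lies in the support of both. Fix $y\in H$ and $r\in(0,1)$, and let $Z$ be the Ornstein--Uhlenbeck process started at $y$. Since $\gamma^y_1$ has full support, for large $R$ the event $\{\sup_{t\le1}\|Z(t)\|\le R-1,\ \|Z(1)\|<r/2\}$ has positive probability. Choose $N$ with $\sup\|G^R\|/\al_{N+1}<r/2$, and remove the drift $\Pi_NG^R$ by Girsanov's theorem. Under the new, equivalent, measure, $Y^{R,y}$ stays within $r/2$ of a copy of $Z$. Hence $P_1(y,\{\|\cdot\|<r\})>0$ for all $y$, and the claim follows.

Take $\tau\le1$ as in Lemma \ref{L2} for the drift $G^2$. We also take it so small that, for $\|y\|\le1$, the process $Y^{2,y}$ leaves $\{\|\cdot\|<2\}$ before $\tau$ with probability at most $1/8$. Let $U(y):=\tau^{-1}\int_0^\tau\gamma^y_t(B)\,dt$. By \eqref{l2bound},
\[\Big|\frac1\tau\int_0^\tau P_t(y,B)\,dt-U(y)\Big|\le\frac18+\frac14,\qquad\|y\|\le1.\]
Thus, in the unit ball, $U\ge5/8$ holds $\pi_1$-a.e.\ and $U\le3/8$ holds $\pi_2$-a.e. On the other hand, $\sup_ke^{-\al_kt}/\si_k(t)<\infty$ for $t>0$, so $U$ is continuous by the Cameron--Martin theorem. At $y=0$ we get a contradiction.
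\end{proof}

\subsection{Proof of Theorem \ref{conv}}

We let $J$ be the set of all modes. By Proposition \ref{unique}, each $\II(t,x)$ has at most one element. By Theorem \ref{main}, $\{\LL(u_\e)\}$ is tight and all its limit points solve \eqref{avg}. If $\bar F_1$ is bounded on bounded sets, they coincide, again by Proposition \ref{unique}.

If $F$ is bounded, Theorem \ref{exist} provides the solutions $X_\e$, Hypothesis \ref{h3} is trivial, and $\bar F_1$ is bounded. Finally, Theorem \ref{main}, applied to the drift $(0,F_2(t_0,x_0,y))$, shows that $\II(t_0,x_0)$ is not empty. \qed

\section{Sharpness of the conditions on the noise}\label{s7}

In this section we prove Theorem \ref{sharp}.

\subsection{Failure of the averaging principle}

Let $\ka_J=0$. For some $i\in\{1,2\}$, one of the following two cases occurs.
\begin{enumerate}
\item[(A)] $\la_{i,k}=0$ for some $(i,k)\in J$. We set $h:=e_{i,k}$ and $\ell(x):=|\langle x,e_{i,k}\rangle|$.
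\item[(B)] There are $2\le k_1<k_2<\cdots$ with $(i,k_n)\in J$ and $\ka_{i,k_n}\le16^{-n}$. We set
\[h:=\sum_n2^{-n}e_{i,k_n},\qquad\ell(x):=\limsup_{n\to\infty}2^n\al_{i,k_n}|\langle x,e_{i,k_n}\rangle|.\]
\end{enumerate}
In both cases $\ell$ is a Borel seminorm with values in $[0,\infty]$, and it depends only on modes in $J$. By the Borel--Cantelli lemma, it vanishes a.s.\ on the $i$-th stochastic convolution at any fixed time, and a.e.\ for the corresponding Gaussian invariant measure.

In the examples below $F_2$ does not depend on $y$, so that $\II(t,x)$ consists of a single Gaussian measure. All the equations are triangular and have unique solutions.

\medskip
{\em The case $i=1$.} Let $e$ be a vector of the basis $\{e_{1,k}\}$ that does not appear in $h$. We take $u_0=0$, $v_0=e_{2,1}$, $F_2=0$ and
\[F_1(x,y):=\tanh\langle y,e_{2,1}\rangle\,h+\one_{\{\ell(x)>0\}}\,e.\]
The continuous process $g(t):=\tanh\langle v_\e(t),e_{2,1}\rangle$ is nonzero for a.e.\ $(t,\omega)$. For each $t>0$, almost surely,
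\[\ell(u_\e(t))=\ell\Big(\int_0^tg(s)\,S_1(t-s)h\,ds\Big).\]
In case (B) this equals $|g(t)|$, because $\al_{1,k_n}\to\infty$. In case (A) it is the modulus of a $C^1$ function whose derivative at each of its zeros is $g(t)$. In both cases $\ell(u_\e(t))>0$ for a.e.\ $(t,\omega)$, so the drift of $u_\e$ in the direction $e$ equals $1$.

By symmetry, $\bar F_1(x)=\one_{\{\ell(x)>0\}}\,e$. Any solution of \eqref{avg} has $\ell(\bar u(t))=0$ a.s., and so its drift vanishes. Therefore the law of $\langle u_\e(T),e\rangle$ does not depend on $\e$, and it differs from that of $\langle\bar u(T),e\rangle$.

\medskip
{\em The case $i=2$.} We take $u_0=e_{1,1}$ and $F_1(x,y):=\one_{\{\ell(y)>0\}}\,e_{1,2}$. In case (A), let $F_2=0$ and $v_0=h$. Then $F_1=e_{1,2}$ along the solution, while $\bar F_1=0$.

In case (B), let $v_0=0$ and
\[F_2(x):=\sum_n2^{-n}\phi_n(\langle x,e_{1,1}\rangle)\,e_{2,k_n},\qquad\phi_{2j-1}(r):=\cos\omega_jr,\quad\phi_{2j}(r):=\sin\omega_jr.\]
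This mapping is bounded and continuous. For $\mu^x$-a.e.\ $y$ we have $\ell(y)=\limsup_n|\phi_n(\langle x,e_{1,1}\rangle)|>0$, and so $\bar F_1=e_{1,2}$.

The law of $\eta(t):=\langle u_\e(t),e_{1,1}\rangle$ does not depend on $\e$ or on the $\omega_j$. Its occupation measure is a.s.\ absolutely continuous, since $\eta$ is either a non-degenerate Ornstein--Uhlenbeck process or equal to $e^{-\al_{1,1}t}$. By the Riemann--Lebesgue lemma and equicontinuity, we can choose the $\omega_j$ so large that
\[D_n:=\sup_{t\le T}\Big|\int_0^t\phi_n(\eta(s))\,ds\Big|\quad\text{satisfies}\quad\al_{2,k_n}\E D_n\le2^{-n}.\]
With $a=\al_{2,k_n}/\e$, an integration by parts gives
\[\Big|a\int_0^te^{-a(t-s)}\phi_n(\eta(s))\,ds\Big|\le2aD_n,\]
which tends to zero a.s.\ as $n\to\infty$. Hence $\ell(v_\e(t))=0$ a.s., and $F_1=0$ along the solution. In both cases we conclude as above, with $e=e_{1,2}$. This proves part 1.

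\subsection{Oscillations at the threshold: the slow noise}\label{osc}

We build a hierarchy of slow modes with widely separated rates, each one biased by the next. The fast motion cuts the hierarchy at a level that depends on $\e$, and the parity of this level fixes the sign of the bias. The estimates use the classical method of perturbed test functions.

\medskip
{\em The drift.} Let $\chi$ and $\tilde\chi$ be smooth, even, non-negative and not identically zero, with compact supports in $\{|r|<1\}$ and $\{|r|>1\}$, respectively. For $f\in\{\chi,\tilde\chi\}$, let $m_f$ be the probability density proportional to $\exp(-r^2/2+\int_0^rf)$. For an odd $\psi\in C_c^\infty(\{|r|>1\})$ we have
\[\int\psi\,m_f\,dr=c_f\int_1^\infty\psi(r)\,e^{-r^2/2}\sinh\Big(\int_0^rf\Big)\,dr,\qquad c_f>0.\]
On $(1,\infty)$ the last factor is a positive constant if $f=\chi$, and is not constant if $f=\tilde\chi$. So we can fix such a $\psi$ with $\int\psi\,m_\chi=\int\psi\,m_{\tilde\chi}=1$. The equations
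\begin{equation}\label{poisson}
\theta''+(\chi-r)\,\theta'=\psi-1,\qquad\tilde\theta''+(\tilde\chi-r)\,\tilde\theta'=\psi-1
\end{equation}
then have smooth solutions with bounded first derivative; for instance, $\theta'(r)=m_\chi(r)^{-1}\int_{-\infty}^r(\psi-1)m_\chi$.

Next, let $p_0,p_1\in C_c^\infty(\R)$ have disjoint supports and mean one under $N(0,1)$, and write $p_n:=p_{n\bmod2}$. Let $q\in C_c^\infty(\R)$ have mean zero under $N(0,1)$ and be equal to $1$ on both supports. For $z\in\R^\N$ and $w\in\R$, we define
\[G_n(z,w):=\one_{\{|z_1|,\dots,|z_{n-1}|\le1\}}\Big[\chi(z_n)\,\psi(z_{n+1})\,p_n(w)+(-1)^n\,\tilde\chi(z_n)\,q(w)\Big].\]
If $G_n\ne0$, the first index $j$ with $|z_j|>1$ is $n$ or $n+1$. Hence at most two of the $G_n$ are nonzero at any point.

We will choose $k_1<k_2<\cdots$ inside a subsequence along which $\ka_{1,k}$ is bounded. Set $a_0:=0$, $a_n:=\al_{1,k_n}$ and
\[z_n(x):=\frac{\sqrt{2a_n}}{\la_{1,k_n}}\langle x,e_{1,k_n}\rangle,\qquad w(y):=\frac{\sqrt{2\al_{2,1}}}{\la_{2,1}}\langle y,e_{2,1}\rangle.\]
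The mapping
\[F_1(x,y):=\sum_n\sqrt{\ka_{1,k_n}/2}\;G_n(z(x),w(y))\,e_{1,k_n}\]
is bounded and Borel. With $F_2=0$ and zero initial data, a solution of \eqref{sys} satisfies
\[dz_n=a_n\left(-z_n+G_n(z,w)\right)dt+\sqrt{2a_n}\,d\beta_n,\qquad dw=-\frac{\al_{2,1}}\e\,w\,dt+\sqrt{\frac{2\al_{2,1}}\e}\,d\beta_0,\]
for independent Brownian motions $\beta_n$. In particular, $\E|z_n(t)|+\E|w(t)|\le c$, uniformly in all the parameters.

\medskip
{\em Well-posedness.} Existence follows from Theorem \ref{exist}. For uniqueness we condition on $W^2$, which determines $v_\e$ and leaves $W^1$ a Wiener process. As $w$ is continuous, $[0,T]$ splits into finitely many intervals, on each of which $p_0(w)\equiv0$ or $p_1(w)\equiv0$. On an interval where $p_n(w)\equiv0$, the drifts $G_1,\dots,G_n$ involve only $z_1,\dots,z_n$. By Girsanov's theorem, the joint law of these coordinates and of the modes not among the $k_j$ is then determined by the state at the beginning of the interval. This holds for arbitrarily large $n$, so $\LL(X_\e)$ is unique.

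\medskip
{\em The bias.} For a solution on $[0,L]$, with $L\ge T$, we write $\MM[f]:=L^{-1}\E\int_0^Lf\,dt$. We claim that, for all $N\ge1$,
\begin{equation}\label{bias}
\left|(-1)^{N+1}\MM[\psi(z_1)]-1\right|\le\sum_{n=0}^Nc_n\frac{1+a_n}{a_{n+1}}+c_N\Big(\e\,(1+a_N)+\frac1{\e\,a_{N+1}}\Big),
\end{equation}
where the constants $c_n$ do not depend on $\e$, on $L$, or on the choice of the $k_j$. The process $-z$ solves the same system with $(-1)^n$ replaced by $(-1)^{n+1}$. So it is enough to treat the case in which the sign in front of $\tilde\chi$ in $G_{N+1}$ is positive.

If $\xi\in C_c^\infty(\R^n)$, the drift in the It\^o expansion of $\xi(z_1,\dots,z_n)$ is bounded by $c_\xi a_n$. Let $g$ be one of $q$, $p_0-1$, $p_1-1$, and let $\Theta$ be a solution of $\Theta''-r\Theta'=g$ with bounded derivative. It\^o's formula for $\xi\,\Theta(w)$ gives
\begin{equation}\label{avw}
|\MM[\xi\,g(w)]|\le c_\xi\,\e\,(1+a_N),\qquad n\le N.
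\end{equation}

Now let $\xi_0:=1$, $\xi_n:=\prod_{j\le n}(\chi\theta')(z_j)$ and $d_n:=\xi_n\,(\psi(z_{n+1})-1)$. On the support of $\xi_n$, the indicator in $G_{n+1}$ equals $1$. By \eqref{poisson}, the drift of $\xi_n\,\theta(z_{n+1})$ is
\[a_{n+1}\Big[d_n+\xi_{n+1}\big(\psi(z_{n+2})p_{n+1}(w)-1\big)\pm\xi_n\,(\tilde\chi\theta')(z_{n+1})\,q(w)\Big],\]
up to a term bounded by $c_na_n|\theta(z_{n+1})|$. We divide by $a_{n+1}$ and use \eqref{avw}. Up to errors bounded by $c_n(1+a_n)/a_{n+1}+c_N\,\e(1+a_N)$, we obtain
\[\MM[d_n]\approx-\MM[d_{n+1}]\quad(0\le n\le N-2),\qquad\MM[d_{N-1}]\approx-\MM[p_N(w)\,d_N].\]
On the support of $\xi_N\,p_N(w)$ we have $p_{N+1}(w)=0$ and $q(w)=1$, so that $G_{N+1}=\tilde\chi(z_{N+1})$. Hence It\^o's formula for $\xi_N\,p_N(w)\,\tilde\theta(z_{N+1})$ gives
\[|\MM[p_N(w)\,d_N]|\le c_N\,(1+a_N+\e^{-1})/a_{N+1}.\]
Since $d_0=\psi(z_1)-1$, these relations prove \eqref{bias}.

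Finally, we choose $a_1,\e_1,a_2,\e_2,\dots$ in this order, with $\e_N\to0$ and
\[c_n\frac{1+a_n}{a_{n+1}}\le2^{-n-3},\qquad c_N\,\e_N(1+a_N)\le\frac18,\qquad\frac{c_N}{\e_N\,a_{N+1}}\le\frac18.\]
Then
\begin{equation}\label{sign}
(-1)^{N+1}\MM[\psi(z_1)]\ge\frac12,\qquad\e=\e_N,\quad L\ge T.
\end{equation}
The functional $u\mapsto\int_0^T\psi(z_1(u(t)))\,dt$ is bounded and continuous on $C([0,T];H)$. Therefore $\LL(u_{\e_N})$ does not converge, and part 2 is proved.

\subsection{Oscillations at the threshold: the fast noise}

We carry out the construction of Subsection \ref{osc} with $(A_2,Q_2)$ in the role of both pairs. Its averaged drift $\bar G$ has normalized components $\one_{\{|z_1|,\dots,|z_{n-1}|\le1\}}\chi(z_n)\psi(z_{n+1})$, so it is bounded, Borel and odd. We apply Theorem \ref{main} on $[0,L]$, along the odd values of $N$ in \eqref{sign}. For every $L\ge T$, this gives a martingale solution of
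\[dY=\left[A_2Y+\bar G(Y)\right]dt+Q_2\,dW,\qquad Y(0)=0,\]
such that $\E\int_0^L\psi(z_1(Y(t)))\,dt\ge L/2$. The process $-Y$ is a solution as well.

Now take $F_2(y):=\bar G(y)$ and $F_1(y):=\psi(z_1(y))\,e_{1,1}$. With $L=T/\e$, both choices $v_\e(t)=\pm Y(t/\e)$ lead to martingale solutions of \eqref{sys}. The continuous functional
\[\Phi(u):=\langle u(T),e_{1,1}\rangle+\al_{1,1}\int_0^T\langle u(t),e_{1,1}\rangle\,dt\]
satisfies $\sup_\e\E\,\Phi(u_\e)^2<\infty$ and $\pm\E\,\Phi(u_\e)\ge T/2$. If we alternate the signs along a sequence $\e_n\to0$, the laws do not converge. This proves part 3. \qed

\section{An example}\label{s8}

Let $\mathcal O=(0,\pi)^d$ with $d\le3$, let $H=L^2(\mathcal O)$, and let $A_1=A_2=\Delta$ with Dirichlet boundary conditions. We take $Q_i=(-\Delta)^{-\theta_i}$, with
\[\theta_i\ge0,\qquad\frac{d-2}4<\theta_i\le\frac12.\]
Then Hypothesis \ref{h1} holds and $\ka_{i,k}=\al_{i,k}^{1-2\theta_i}\ge1$. Let $b,g:[0,T]\times\mathcal O\times\R^2\to\R$ be Borel functions. We assume that $g$ is bounded and that, for some $m\ge1$,
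\begin{equation}\label{growth}
|b(t,\xi,\si,\rho)|\le c\,(1+|\si|^m+|\rho|^m),\qquad b(t,\xi,\si,\rho)\,{\rm sign}\,\si\le c\,(1+|\si|+|\rho|^m).
\end{equation}
Let $F_1$ and $F_2$ be the composition operators associated with $b$ and $g$. The first one is defined on $\{V<\infty\}$, where $V(x,y):=\|x\|_{L^{2m}}+\|y\|_{L^{2m}}$. Both are Borel, by a monotone class argument. Thus Hypothesis \ref{h2} holds when $J$ is the set of all modes.

We check Hypothesis \ref{h3} for $u_0,v_0\in L^\infty(\mathcal O)$. The truncations $b^n:=(-n)\vee(b\wedge n)$ satisfy \eqref{growth}, and the corresponding systems have martingale solutions $(u^n_\e,v^n_\e)$, by Theorem \ref{exist}. The eigenfunctions are uniformly bounded, so the variances of $W_{A_1}(t,\xi)$ and $W^\e_{A_2}(t,\xi)$ are uniformly bounded. Since $g$ is bounded, so is $v^n_\e-W^\e_{A_2}$, in $L^\infty(\mathcal O)$.

Let $w:=u^n_\e-W_{A_1}$. By considering separately the cases $|w|>|W_{A_1}|$ and $|w|\le|W_{A_1}|$, we get from \eqref{growth}
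\[b^n(t,\xi,u^n_\e,v^n_\e)\,{\rm sign}\,w\le c\,(1+|w|+|W_{A_1}|^m+|v^n_\e|^m).\]
Hence, for every $p\ge2$,
\[\frac d{dt}\|w\|_{L^p}^p\le c_p\left(1+\|w\|^p_{L^p}+\|W_{A_1}\|_{L^{mp}}^{mp}+\|v^n_\e\|_{L^{mp}}^{mp}\right),\]
and Gronwall's lemma gives
\begin{equation}\label{Lp}
\sup_{n,\,\e,\,t}\E\left(\|u^n_\e(t)\|_{L^p}^p+\|v^n_\e(t)\|_{L^p}^p\right)<\infty.
\end{equation}
As $|b^n-b|\le b^2/n$, Theorem \ref{exist} provides a martingale solution of \eqref{sys} for every $\e$. By Fatou's lemma it inherits \eqref{Lp}, which implies Hypothesis \ref{h3}.

Therefore Theorem \ref{main} applies. Its limit points solve \eqref{avg} if $\theta_2<1/2$, by Proposition \ref{unique}, or if $g$ is Lipschitz in $\rho$ with a constant smaller than $\al_{2,1}$. If $\theta_1,\theta_2<1/2$ and $b$ is bounded, the whole family converges, by Theorem \ref{conv}.

\appendix
\section{Existence of a martingale solution}\label{sA}

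The following theorem applies to \eqref{single}, and also to \eqref{sys} for fixed $\e$, regarded as one equation in $\HH$.

\begin{Theorem}\label{exist}
Let $\inf_k\ka_k>0$, let $y\in H$, and let $G:[0,T]\times H\to H$ be Borel. Suppose that
\[dY_n=(AY_n+f_n)\,dt+Q\,dW^n,\qquad Y_n(0)=y,\]
where the $f_n$ are progressively measurable, $\{\|f_n\|\}$ is uniformly integrable for $dt\otimes\PP$, and
\begin{equation}\label{approx}
\lim_{n\to\infty}\E\int_0^T|\langle f_n(t)-G(t,Y_n(t)),e_k\rangle|\,dt=0,\qquad k\in\N.
\end{equation}
Then a subsequence of $\{Y_n\}$ converges in law to a martingale solution of \eqref{single}. In particular, a martingale solution exists whenever $G$ is bounded.
\end{Theorem}

\begin{proof}
The proofs of Lemmas \ref{tight} and \ref{uac} use only the mild formula and the uniform integrability of the drift. Hence they apply to $Y_n$. So do Lemmas \ref{lusin} and \ref{pass}, with $V=0$ and with $\GG$ the class of all Borel functions.

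By Skorokhod's theorem, we may assume that a subsequence of $(Y_n,W^n)$ converges a.s.\ to some $(Y,W)$. By \eqref{approx}, each $\langle G(t,Y_n),e_k\rangle$ is uniformly integrable for large $n$. Lemma \ref{pass} then gives
\[\int_0^t\langle G(s,Y_n(s)),e_k\rangle\,ds\to\int_0^t\langle G(s,Y(s)),e_k\rangle\,ds\quad\text{in }L^1(\Omega).\]
It also gives $\E\int_0^T\|\Pi_NG(t,Y(t))\|\,dt\le\sup_n\E\int_0^T\|f_n\|\,dt$ for every $N$. Passing to the limit in each coordinate, we find that $Y$ solves \eqref{single}.

If $G$ is bounded, so is $Q^{-1}\Pi_nG$. Girsanov's theorem then provides solutions with $f_n=\Pi_nG(t,Y_n)$, and these satisfy \eqref{approx}.
\end{proof}

\end{document}
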